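\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, enumitem, tikz, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\las}{\lambda^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\intercal}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{A simpler route beyond the classification theorem of\\Cameron, Goethals, Seidel, and Shult}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Acharya and Jiang showed, with computer assistance, that the connected graphs with smallest eigenvalue in $(-\las,-2)$, where $\las \approx 2.0198$, form finitely many infinite families together with finitely many further graphs. We give a short proof by hand. It describes the families exactly by one inequality, and it bounds the order of the remaining graphs explicitly. The main step is a rearrangement inequality in the root system $\mathsf{E}_6$. We do not rederive the exact counts or the sharp bound on the order, which remain the output of a finite computer enumeration.
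\end{abstract}

\section{Introduction} \label{sec:intro}

Which graphs have no eigenvalue below a given number? We write $A_G$ for the adjacency matrix of a graph $G$, $\lambda_1(G)$ for its smallest eigenvalue, and $|G|$ for its order. Subgraphs are induced unless they are called spanning. For $\lambda_1(G) \ge -2$, the answer is due to Cameron, Goethals, Seidel, and Shult~\cite{CGSS76}: a connected graph with this property is a generalized line graph, or it is represented in the root system $\mathsf{E}_8$.

Below $-2$, the first graph to appear is the tree $E_{10}$, as Bussemaker and Neumaier~\cite{BN92} found. Here $E_n$, for $n \ge 4$, consists of a path $a_1 \dots a_{n-1}$ and a leaf $a_0$ attached to $a_3$. Hoffman~\cite{H72} showed that $\lambda_1(E_n)$ decreases to $-\las$, where
\[
    \las := q + 1/q \approx 2.019801, \qquad q \approx 1.150964,
\]
and $q^2$ is the real root of $x^3 = x+1$. Jiang and Polyanskii~\cite{JP25} proved that, for each $\lambda < \las$, only finitely many connected graphs have their smallest eigenvalue in $[-\lambda,-2)$. They asked for a description of
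\[
    \CC := \{\text{connected graphs } G \text{ with } -\las < \lambda_1(G) < -2\}.
\]
Acharya and Jiang~\cite{AJ} gave one in the following terms.

\begin{definition}[Augmented path extension and maverick]
A \emph{rooted graph} $F_R$ is a graph $F$, possibly empty, with a set $R \subseteq V(F)$ of \emph{roots}. For $\ell \ge 0$, the \emph{augmented path extension} $[F_R,\ell]$ is formed from disjoint copies of $F$ and $E_{\ell+4}$ by making $a_{\ell+3}$ adjacent to all of $R$; see Figure~\ref{fig:ape}. We call $\{a_0,a_1,a_2\}$ its \emph{head}. A \emph{family} is a set $\{[F_R,\ell] : \ell \ge \ell_0\}$. A \emph{maverick} is a member of $\CC$ that is not an augmented path extension.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick, v/.style={circle, draw, fill=white, inner sep=0pt, minimum width=5pt}]
    \draw (0,0) -- (3,0) (2,0) -- (2,0.8);
    \draw[dashed] (3,0) -- (5,0);
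    \draw[rounded corners=10pt] (5.9,-0.6) rectangle (8.2,0.6);
    \fill[lightgray] (5,0) -- (6.4,0.43) -- (6.4,-0.43) -- cycle;
    \fill[lightgray] (6.55,0) circle (0.45);
    \node at (6.55,0) {$R$}; \node at (7.6,0) {$F$};
    \node[v, label=below:$a_1$] at (0,0) {};
    \node[v, label=below:$a_2$] at (1,0) {};
    \node[v, label=below:$a_3$] at (2,0) {};
    \node[v, label=below:$a_4$] at (3,0) {};
    \node[v, label=below:$a_{\ell+3}$] at (5,0) {};
    \node[v, label=right:$a_0$] at (2,0.8) {};
\end{tikzpicture}
\caption{The graph $[F_R,\ell]$.} \label{fig:ape}
\end{figure}

\begin{theorem}[Theorem~1.4 of Acharya and Jiang~\cite{AJ}] \label{thm:aj}
The class $\CC$ is made up of $794$ families and $4752$ mavericks, and the largest mavericks have $19$ vertices.
\end{theorem}

In \cite{AJ}, a computer is used both to establish the structure of these graphs and to count them. We establish the structure by hand. Throughout, put
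\[
    \eps := \las - 2 = (q-1)^2/q \approx 0.019801, \qquad c^* := q/(q-1) \approx 7.624.
\]

\begin{definition}[Line graph and capacity]
Let $H_r$ be a connected graph $H$ with a distinguished vertex $r$. Its \emph{line graph} $L(H_r)$ is the line graph of $H$, rooted at the edges that contain $r$. Its \emph{capacity} is
\[
    c(H_r) := \min\bigg\{ \sum_{v \in V(H)} y_v^2 + \frac1\eps \sum_{uv \in E(H)} (y_u+y_v)^2 \;:\; y \in \mathbb{R}^{V(H)},\ y_r = 1 \bigg\}.
\]
Let $\HH$ be the set of those $H_r$, up to isomorphism, for which $H$ is bipartite, $|H| \le 10$, $r$ is not a leaf, and $c(H_r) < c^*$.
\end{definition}

\begin{theorem} \label{thm:main}
The class $\CC$ consists of finitely many families and finitely many mavericks. More precisely:
\begin{enumerate}[label=(\alph*)]
    \item The augmented path extensions in $\CC$ are exactly the graphs $[L(H_r),\ell]$ with $H_r \in \HH$ and $\ell \ge \max(0, 7-|H|)$. Different pairs $(H_r,\ell)$ give non-isomorphic graphs.
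    \item Every maverick has at most $3408$ vertices.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} contains the structural theorems of \cite[Theorems~1.5 and~4.2]{AJ}, with explicit constants and a formula for $\ell_0$. It falls short of Theorem~\ref{thm:aj} in one respect: \emph{we do not rederive the numbers $794$, $4752$ and $19$.} In Section~\ref{sec:enum}, we isolate the two finite counts that produce them. We have not rerun those counts, and nothing we prove depends on them or on any other result of \cite{AJ}.

In Section~\ref{sec:lin-alg}, we attach to each rooted graph a number, its \emph{load}, and we express it as a minimum. In Section~\ref{sec:char}, we determine the rooted graphs of load less than $1/q$, which gives part (a). From \cite{AJ} we borrow the idea of recognizing them as line graphs by excluding claws and diamonds.

We prove part (b) in Section~\ref{sec:mav}. As in \cite{JP25,AJ}, we start from a minimal subgraph that is not a generalized line graph. Those papers reduce the problem, by Ramsey's theorem and estimates for clique and path-clique extensions, to a machine check of all root sets in the $31$ minimal graphs and, in \cite{AJ}, in $43$ more. We replace all of this with one observation. The subgraph comes from a basis of roots of the lattice $\mathsf{E}_6$, and passing to the simple roots can only lower its load. For the simple roots, the least possible load is exactly $q$.

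\section{The linear-algebraic lemmas} \label{sec:lin-alg}

Write $M_G := A_G + \las I$, so that $\lambda_1(G) > -\las$ means that $M_G$ is positive definite. The equation $q^6 = q^2+1$ gives $\las = q^5$ and $q^{10} = q^8+1$.

\begin{definition}[Load, join, and extension]
The \emph{load} of $F_R$ is $\phi(F_R) := \one_R^\T M_F^{-1} \one_R$ if $M_F$ is positive definite, and $\infty$ otherwise. The empty graph has load $0$. We call $F_R$ \emph{light} if $\phi(F_R) < 1/q$. The \emph{join} of two disjoint rooted graphs is obtained by adding all edges between their root sets. The rooted graph $F_R^+$ is obtained by adding a vertex adjacent to $R$ and making it the only root. Doing this $k$ times gives $F_R^{+k}$.
\end{definition}

The recursion in part (c) below is classical; see Hoffman~\cite{H72} and Shearer~\cite{S89}.

\begin{lemma} \label{lem:load}
The load has the following properties.
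\begin{enumerate}[label=(\alph*)]
    \item Deleting vertices does not increase the load.
    \item If $R$ and $R'$ are nonempty, then the join $G$ of $F_R$ and $F'_{R'}$ satisfies $\lambda_1(G) > -\las$ if and only if $\phi(F_R)\phi(F'_{R'}) < 1$.
    \item We have $\phi(F_R^+) = 1/(\las - \phi(F_R))$ if $\phi(F_R) < \las$, and $\phi(F_R^+) = \infty$ otherwise. In particular, $F_R^+$ is light if and only if $F_R$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite load equals $\max_x (2 \cdot \one_R^\T x - x^\T M_F x)$, which gives (a). The Schur complement of $M_F$ in $M_G$ is $M_{F'} - \phi(F_R)\one_{R'}\one_{R'}^\T$. This gives (b), and it gives (c) when $F'$ is a single vertex. The last assertion holds because $\las - 1/q = q$.
\end{proof}

This already yields \cite[Lemma~1.6]{AJ}.

\begin{corollary} \label{cor:light}
For every $\ell \ge 0$, we have $\lambda_1([F_R,\ell]) > -\las$ if and only if $F_R$ is light.
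\end{corollary}

\begin{proof}
The graph $[F_R,\ell]$ is the join of $F_R^{+(\ell+1)}$ and the head, rooted at $a_0$ and $a_2$. The head has load $1/\las + \las/((\las)^2-1) = q^{-5} + q^{-3} = q$. Apply Lemma~\ref{lem:load}(b) and (c).
\end{proof}

We record two computations. First, let $g_m$ be the load of a path on $m$ vertices, rooted at one end. Induction with Lemma~\ref{lem:load}(c) gives
\begin{equation} \label{eqn:path}
    \frac{1}{g_m} = q + \delta_m \quad\text{and}\quad g_m = \frac1q - \delta_{m+1}, \qquad\text{where } \delta_m := \frac{q-1/q}{q^{2m}-1}.
\end{equation}
Second, put $\xi_0 := q^{-5}$, $\xi_1 := q^{-8}$, $\xi_2 := q^{-3}$, and $\xi_i := q^{3-i}$ for $i \ge 3$. Let $\xi$ be the vector on $E_n$ with entry $\xi_i$ at $a_i$, and let $e_i$ be the unit vector at $a_i$. The identities for $q$ above show that
\begin{equation} \label{eqn:xi}
    (\las I - A_{E_n})\,\xi = \xi_n e_{n-1}.
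\end{equation}

The next lemma turns the load into a minimum. It applies whenever $A_F + 2I = B^\T B$ and $\one_R = B^\T\omega$, and then $b^\T x$ below is $\phi(F_R)$.

\begin{lemma} \label{lem:min}
Given a real matrix $B$ and a vector $\omega$, put
\[
    b := B^\T\omega, \qquad x := (B^\T B + \eps I)^{-1}b, \qquad \Psi(z) := |\omega - z|^2 + \eps^{-1}|B^\T z|^2.
\]
\begin{enumerate}[label=(\alph*)]
    \item The minimum of $\Psi$ is $b^\T x$, and $\Psi(z) \ge b^\T x + \eps^{-1}|B^\T z - \eps x|^2$ for every $z$.
    \item If $B$ is square and all eigenvalues of $B^\T B$ are at least $\theta > 0$, then $b^\T x \ge \theta|\omega|^2/(\theta+\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $z_0 := \omega - Bx$ satisfies $B^\T z_0 = \eps x$. Hence the gradient of $\Psi$ vanishes at $z_0$, and $\Psi(z_0) = |Bx|^2 + \eps|x|^2 = b^\T x$. So $\Psi(z) = b^\T x + |z-z_0|^2 + \eps^{-1}|B^\T(z-z_0)|^2$, which is (a). For (b), the matrix $(B^\T B+\eps I)^{-1} - \frac{\theta}{\theta+\eps}(B^\T B)^{-1}$ is positive semidefinite, and $b^\T(B^\T B)^{-1}b = |\omega|^2$.
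\end{proof}

\section{Characterization of the light rooted graphs} \label{sec:char}

\begin{theorem} \label{thm:light}
Suppose that every component of $F$ meets $R$. Then $F_R$ is light if and only if $F_R = L(H_r)^{+k}$ for some $H_r \in \HH$ and $k \ge 0$.
\end{theorem}

The proof takes three lemmas.

\begin{lemma} \label{lem:line}
If $F_R$ is light and every component of $F$ meets $R$, then $F_R = L(H_r)$ for some connected graph $H$ and some vertex $r$.
\end{lemma}

\begin{proof}
The rooted graph $X := F_R^{+2}$ is connected and light. Suppose that it has a subgraph $S$ that is a claw $K_{1,3}$ or a diamond $K_4 - e$. Delete everything except $S$ and a shortest path from the root of $X$ to $S$. By Lemma~\ref{lem:load}(a) and (c), the rooted graph $S_{R'}$ is light for some nonempty $R'$.

Now $A_S + 2I$ is the Gram matrix of $e_1+e_2$, $e_1+e_3$, $e_1-e_3$ and one more vector of $\mathbb{R}^4$, namely $e_2+e_4$ for the claw and $e_1+e_4$ for the diamond. Let $\omega \ne 0$ be the vector whose inner products with these four form $\one_{R'}$. Its coordinates all lie in $\mathbb{Z}$ or all lie in $\mathbb{Z}+\frac12$, so $|\omega|^2 \ge 1$. Since $\lambda_1(S) \ge -\sqrt3$, Lemma~\ref{lem:min}(b) applies with $\theta = 1/4$. It gives $\phi(S_{R'}) > 0.9 > 1/q$, a contradiction.

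We finish with a standard construction (cf.\ \cite{RW65}). As $X$ has no claw and no diamond, each vertex lies in one or two maximal cliques, and two maximal cliques share at most one vertex. Take the maximal cliques as the vertices of a new graph. Let each vertex of $X$ be an edge that connects its two cliques, or connects its only clique to a new leaf. The line graph of the result is $X$. The two vertices of $X - V(F)$ form a pendant path of two edges, attached at a vertex $r$ whose other edges are the members of $R$. Removing this path leaves $H$.
\end{proof}

\begin{lemma} \label{lem:cap}
We have $\phi(L(H_r)) = 1 - 1/c(H_r)$. Hence $L(H_r)$ is light if and only if $c(H_r) < c^*$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:min}(a) with $B$ the vertex-edge incidence matrix of $H$ and $\omega = e_r$. Then $\Psi(z) = 1 - 2z_r + |z|^2 + \eps^{-1}|B^\T z|^2$. Subject to $z_r = t$, its minimum is $1 - 2t + c(H_r)t^2$. Now minimize over $t$.
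\end{proof}

\begin{lemma} \label{lem:bip}
If $c(H_r) < c^*$, then $H$ is bipartite. If in addition $r$ is not a leaf, then $|H| \le 10$.
\end{lemma}

\begin{proof}
Put $f(c) := c/(1+\eps c)$. This function is increasing, and
\begin{equation} \label{eqn:f}
    \min_t \big( \eps^{-1}(s+t)^2 + ct^2 \big) = f(c)s^2, \qquad 1 + f(c^*) = c^*.
\end{equation}

Suppose that $H$ is not bipartite, and let $y$ attain the minimum that defines $c(H_r)$. The signs of $y$ do not properly color $H$, so $y_uy_v \ge 0$ for some edge $uv$. Take a shortest path from $r$ to $\{u,v\}$, say ending at $u$. The terms of $u$ and $uv$ together contribute at least $(1+\eps^{-1})y_u^2 \ge c^*y_u^2$. Moving back along the path with \eqref{eqn:f}, we get $c(H_r) \ge c^*y_r^2 = c^*$, a contradiction.

For the second assertion, let $d_0 := 0$ and $d_{k+1} := f(1+d_k)$. The increments of this sequence are positive and decreasing, because $0 < f' \le 1$. So
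\[
    d_i + d_j \ge d_1 + d_{i+j-1} \ge d_{i+j} \qquad \text{for } i,j \ge 1.
\]
By \eqref{eqn:f}, a rooted tree has capacity $1 + \sum_i f(c_i)$, where the $c_i$ are the capacities of the branches at its root. By induction, a tree on $n$ vertices therefore has capacity at least $1 + d_{n-1}$. If there are two or more branches, it has capacity at least $1 + d_1 + d_{n-2}$. To three decimals, $d_1,\dots,d_9$ are
\[
    0.981,\ 1.906,\ 2.748,\ 3.489,\ 4.122,\ 4.651,\ 5.082,\ 5.428,\ 5.702.
\]
Suppose that $|H| \ge 11$ and $r$ is not a leaf. Take a spanning tree that contains all edges at $r$. Deleting edges does not increase the capacity, so $c(H_r) \ge 1 + d_1 + d_9 > 7.68 > c^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
The graphs $L(H_r)^{+k}$ are light by Lemmas~\ref{lem:cap} and~\ref{lem:load}(c). Conversely, a light $F_R$ equals some $L(H_r)$ by Lemma~\ref{lem:line}. If $r$ is a leaf with neighbor $s$, then $L(H_r) = L((H-r)_s)^+$. Repeating this, we may write $F_R = L(H_r)^{+k}$, where $r$ is not a leaf. Then $L(H_r)$ is light, and $H_r \in \HH$ by Lemmas~\ref{lem:cap} and~\ref{lem:bip}.
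\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Note that $[F_R^+,\ell] = [F_R,\ell+1]$. By Corollary~\ref{cor:light} and Theorem~\ref{thm:light}, the connected augmented path extensions with $\lambda_1 > -\las$ are the graphs $G = [L(H_r),\ell]$ with $H_r \in \HH$ and $\ell \ge 0$.

Attach to $H$ a path of $\ell+1$ edges from $r$ to a new leaf $s$. Call the result $H'$, its incidence matrix $B$, and its order $n = |H|+\ell+1$. Then $G$ is the join of the head and $L(H'_s)$. In $A_G + 2I$, the block of the head is positive definite. Since $\frac12+\frac23 = \frac76$, its Schur complement is $B^\T(I - \frac76 e_se_s^\T)B$. The column space of $B$ is the hyperplane orthogonal to the $\pm1$ vector of the bipartition of $H'$, and on this hyperplane the maximum of $y_s^2/|y|^2$ is $1-1/n$. Thus $\lambda_1(G) < -2$ if and only if $\frac76(1-1/n) > 1$, that is, $\ell \ge 7 - |H|$.

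It remains to recover $(H_r,\ell)$ from $G \in \CC$. There is a claw with center $a_3$. Every claw has this center, because $G - a_0$ is a line graph. The components of $G - a_3$ are $\{a_0\}$, $\{a_1,a_2\}$, and one with at least $n-2 \ge 6$ vertices. So \emph{the head of $G$ is unique}, and $G$ determines $L(H'_s)$. As $H'$ has no triangle, the clique construction in Lemma~\ref{lem:line} recovers $H'_s$. Finally, $r$ is the vertex nearest to $s$, other than $s$, whose degree in $H'$ is not $2$.
\end{proof}

\section{Bounding the maverick graphs} \label{sec:mav}

A graph $F$ is a \emph{generalized line graph} if $A_F+2I$ is the Gram matrix of vectors of the form $\pm e_i \pm e_j$ with $i \ne j$; this agrees with Hoffman's original definition by \cite{CGSS76}. In particular, such a graph has $\lambda_1(F) \ge -2$. We use three classical theorems.

\begin{theorem}[Cameron, Goethals, Seidel, and Shult~\cite{CGSS76}; see also {\cite[Chapter~3]{BCN}}] \label{thm:cgss}
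Let $F$ be a connected graph with $\lambda_1(F) \ge -2$ that is not a generalized line graph. Then vectors with Gram matrix $A_F+2I$ generate one of the root lattices $\mathsf{E}_6$, $\mathsf{E}_7$, $\mathsf{E}_8$. \qed
\end{theorem}

\begin{theorem}[Cvetkovi\'c, Doob, and Simi\'c~\cite{CDS81}; Rao, Singhi, and Vijayan~\cite{RSV81}] \label{thm:six}
A graph that is not a generalized line graph has a subgraph on at most six vertices that is not one either. \qed
\end{theorem}

\begin{theorem}[See Serre~{\cite[Chapter~V]{Serre}}] \label{thm:sig}
If a symmetric integer matrix has even diagonal and determinant $\pm1$, then its numbers of positive and negative eigenvalues are congruent modulo $8$. \qed
\end{theorem}

\begin{lemma} \label{lem:basis}
Every $G \in \CC$ has a six-vertex subgraph $F$ such that $A_F+2I$ is the Gram matrix of a basis of the lattice $\mathsf{E}_6$.
\end{lemma}

\begin{proof}
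Let $F$ be a minimal subgraph that is not a generalized line graph. It is connected, and $n := |F| \le 6$ by Theorem~\ref{thm:six}. By Theorem~\ref{thm:cgss}, it suffices to show that $Q := A_F+2I$ is positive semidefinite.

Suppose that $x^\T Qx < 0$ for some $x$. All proper principal submatrices of $Q$ are positive semidefinite, so $Q$ has exactly one negative eigenvalue by interlacing. Also $Q$ is nonsingular, since otherwise we could make a coordinate of $x$ vanish by adding a kernel vector. The negative eigenvalue exceeds $-\eps > -0.02$, and the trace of $Q$ is $2n$. The AM--GM inequality gives
\[
    1 \le -\det Q < 0.02\left(\frac{2n+0.02}{n-1}\right)^{n-1}.
\]
The right side is less than $1$ for $n \le 5$, and less than $2$ for $n = 6$. So $n = 6$ and $\det Q = -1$. As $Q$ has five positive eigenvalues and one negative eigenvalue, this contradicts Theorem~\ref{thm:sig}.
\end{proof}

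We come to the main step. The facts it uses about root systems are in \cite[Sections~10 and~13]{Hum}. Moving a point into the fundamental chamber is a familiar device; for a different extremal property of the diagrams $E_n$ obtained from the chamber geometry, see McMullen~\cite{M02}.

\begin{lemma}[Rearrangement] \label{lem:rearr}
Let $A_F+2I$ be the Gram matrix of a basis of the lattice $\mathsf{E}_6$, and let $R \subseteq V(F)$ be nonempty. Then $\phi(F_R) \ge q$. Moreover, $\phi(F_R) > q + 10^{-3}$ unless $F_R$ is isomorphic to $E_6$ with the single root $a_5$.
\end{lemma}

\begin{proof}
Let $u_0,\dots,u_5$ be the basis; these vectors are roots. Let $\omega$ be the vector whose inner products with them form $\one_R$; it is a nonzero weight. By Lemma~\ref{lem:min}(a), there is a point $z$ with
\[
    \phi(F_R) = |\omega-z|^2 + \eps^{-1}\sum_i \ip{z}{u_i}^2.
\]
Choose simple roots $\alpha_0,\dots,\alpha_5$, numbered like the vertices of $E_6$, such that $t_j := \ip{z}{\alpha_j}/\eps \ge 0$ for all $j$. Let $\omega'$ be the dominant weight in the Weyl group orbit of $\omega$. We compare $\phi(F_R)$ with
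\[
    \Psi(z) := |\omega'-z|^2 + \eps^{-1}\sum_j \ip{z}{\alpha_j}^2.
\]

The vector $\omega'-\omega$ is a nonnegative integer combination of simple roots, and $|\omega-z|^2 - |\omega'-z|^2 = 2\ip{z}{\omega'-\omega}$. This difference is therefore nonnegative, and it is at least $2\eps t_j$ for some $j$ if $\omega \ne \omega'$.

Next, $u_i = \pm\sum_j n_{ij}\alpha_j$ with integers $n_{ij} \ge 0$. The matrix $(n_{ij})$ is nonsingular, so we may reorder the $u_i$ to have $n_{ii} \ge 1$ for all $i$. Then $\ip{z}{u_i}^2 \ge \ip{z}{\alpha_i}^2$. If $u_i \ne \pm\alpha_i$, then $n_{ij} \ge 1$ for some $j \ne i$, and $\ip{z}{u_i}^2 \ge \ip{z}{\alpha_i}^2 + \eps^2t_j^2$.

Hence $\phi(F_R) \ge \Psi(z)$. Furthermore, unless $\omega = \omega'$ and $u_i = \pm\alpha_i$ for all $i$,
\begin{equation} \label{eqn:gain}
    \phi(F_R) \ge \Psi(z) + \eps\min(t_j^2, 2t_j) \quad\text{for some } j.
\end{equation}

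We bound $\Psi(z)$ by Lemma~\ref{lem:min}, with the simple roots as the columns of $B$. Now $B^\T B$ is the Cartan matrix $C = 2I - A_{E_6}$, and $b = B^\T\omega'$ is a nonzero vector of nonnegative integers. The matrix $C^{-1}$ has positive entries, and its diagonal is $2, \frac43, \frac{10}3, 6, \frac{10}3, \frac43$. If $b \notin \{e_1,e_5\}$, then $|\omega'|^2 = b^\T C^{-1}b \ge 2$. The smallest eigenvalue of $C$ is $2 - 2\cos(\pi/12) > 3\eps$, so in this case Lemma~\ref{lem:min} gives $\Psi(z) \ge 3/2$, and we are done.

By the symmetry of $E_6$, we may now assume that $b = e_5$. By \eqref{eqn:xi}, we have $x = (C+\eps I)^{-1}b = q^3\xi$. Thus $b^\T x = q$, and $x_j \ge q^{-5} > 0.49$ for all $j$. Lemma~\ref{lem:min}(a) yields
\[
    \phi(F_R) \ge \Psi(z) \ge q + \eps\sum_j (t_j-x_j)^2 \ge q.
\]
If $\omega = \omega'$ and $u_i = \pm\alpha_i$ for all $i$, then $F = E_6$ and $R = \{a_5\}$. Otherwise take $j$ from \eqref{eqn:gain}. Either $t_j \ge 0.24$ or $x_j - t_j \ge 0.24$, and in both cases $\phi(F_R) \ge q + 0.24^2\eps > q + 10^{-3}$.
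\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $G \in \CC$, and take $F$ from Lemma~\ref{lem:basis}. We show that $|G| \le 3408$ or $G$ is an augmented path extension.

\medskip\noindent\textbf{Case 1:} Every vertex is within distance $29$ of $F$. As in \cite[Lemma~2.6]{JP25}, we sort vertices by their neighborhoods in $F$. For $R \subseteq V(F)$, let $U_R$ be the set of vertices outside $F$ whose neighborhood in $F$ is $R$. For $R \ne \varnothing$, let $K(R)$ be the union of the components of $G[U_R \cup U_\varnothing]$ that meet $U_R$, with root set $U_R$.

The join of $F_R$ and $K(R)$ is a subgraph of $G$, and $\phi(F_R) \ge q$ by Lemma~\ref{lem:rearr}. So $K(R)$ is light by Lemma~\ref{lem:load}(b), and Theorem~\ref{thm:light} gives $K(R) = L(H_r)^{+k}$ with $H_r \in \HH$. A bipartite graph on at most $10$ vertices has at most $25$ edges. Hence at most $29+25$ vertices of $K(R)$ are within distance $28$ of its roots. A shortest path to $F$ shows that every vertex outside $F$ is such a vertex for one of the $63$ sets $R$. Therefore $|G| \le 6 + 63 \cdot 54 = 3408$.

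\medskip\noindent\textbf{Case 2:} There is a path $p_1 \dots p_{30}$ with $p_i$ at distance $i$ from $F$. Let $R$ be the neighborhood of $p_1$ in $F$. Since $q^{58} > 3400$, we have $\delta_{30} < \delta_{29} < 10^{-4}$. Lemma~\ref{lem:load}(b) and \eqref{eqn:path} give $\phi(F_R) < q + \delta_{30}$. By Lemma~\ref{lem:rearr}, we may identify $F$ with $E_6$ so that $R = \{a_5\}$. Then $F$, $a_6 := p_1$ and $a_7 := p_2$ form a copy of $E_8$.

It suffices to prove that $p_1$ is the only vertex outside $F$ with a neighbor in $F$. Suppose that $w$ is another. It is not adjacent to any of $p_3,\dots,p_{30}$. Consider the subgraph formed by $F$, $w$ and the path. Taking the Schur complement of $p_3,\dots,p_{30}$, we find that
\[
    N := M_{G[\{a_0,\dots,a_7,w\}]} - g_{28}\,e_7e_7^\T
\]
is positive definite. Let $x$ have entry $(-1)^i\xi_i$ at $a_i$ and entry $0$ at $w$. By \eqref{eqn:xi} and \eqref{eqn:path},
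\[
    x^\T Nx = (1/q - g_{28})\,\xi_7^2 = q^{-8}\delta_{29}, \qquad e_w^\T Ne_w = q^5, \qquad e_w^\T Nx = \sum_{i \le 7,\ a_i \sim w} (-1)^i\xi_i =: \sigma.
\]
The Cauchy--Schwarz inequality gives $\sigma^2 \le q^{-3}\delta_{29}$, so $|\sigma| < 0.01$.

To three decimals, the sums of nonempty subfamilies of $\xi_0,\xi_2,\xi_4,\xi_6$ are
\[
    0.495,\ 0.656,\ 0.869,\ 1.151,\ 1.312,\ 1.364,\ 1.525,\ 1.807,\ 2.020,\ 2.181,\ 2.676,
\]
and those of $\xi_1,\xi_3,\xi_5,\xi_7$ are
\[
    0.325,\ 0.570,\ 0.755,\ 0.895,\ 1,\ 1.080,\ 1.325,\ 1.570,\ 1.649,\ 1.755,\ 1.895,\ 2.080,\ 2.325,\ 2.649.
\]
Each list stays at least $0.013$ away from the other list and from $0$. Since $w$ has a neighbor in $F$, we get $|\sigma| > 0.01$ even allowing for rounding, a contradiction.
\end{proof}

\section{What is left to enumerate} \label{sec:enum}

By Theorem~\ref{thm:main}(a), the number of families is $|\HH|$. The $\pm1$ vector of the bipartition shows that $c(H_r) \le |H|$. So the inequality $c(H_r) < c^*$ needs to be tested only for bipartite graphs on $8$, $9$ or $10$ vertices.

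The mavericks can be grown one vertex at a time, and Theorem~\ref{thm:main}(b) guarantees that the growth stops. The next proposition is a variant of \cite[Lemma~6.3]{AJ}. It uses the theorem of Kumar, Rao, and Singhi~\cite{KRS82} that a graph with $\lambda_1 < -2$ has a subgraph on at most $10$ vertices with $\lambda_1 < -2$.

\begin{proposition} \label{prop:grow}
Every maverick on $n \ge 12$ vertices contains a maverick on $n-1$ vertices.
\end{proposition}

\begin{proof}
We first claim that if $G \in \CC$ has a head, then this is also a head of every subgraph $G' \in \CC$ of $G$. In the notation of the proof of Theorem~\ref{thm:main}(a), the graph $G - a_0$ is a line graph. The graph $G - a_1$ is a generalized line graph: represent each edge $uv$ of $H'$ by $e_u+e_v$, and represent $a_2$ and $a_0$ by $e_s \pm e_t$ for a new coordinate $t$. So $G'$ contains $a_0$ and $a_1$. Being connected, it also contains $a_2$ and $a_3$, which proves the claim.

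Now let $G$ be a maverick on $n \ge 12$ vertices, and take a subgraph $G_0 \in \CC$ on at most $10$ vertices. If $G_0$ has a head, then some vertex $v$ outside $G_0$ is adjacent to it, since $G$ has no head. By the claim and the uniqueness of the head of $G_0$, adding $v$ to $G_0$ gives a maverick. In either case, $G$ contains a maverick on at most $11$ vertices. Extend it to a connected subgraph on $n-1$ vertices. By the claim again, this is a maverick.
\end{proof}

Given Theorem~\ref{thm:main} and Proposition~\ref{prop:grow}, Theorem~\ref{thm:aj} reduces to two finite statements.
\begin{enumerate}[label=(\roman*)]
    \item The set $\HH$ has $794$ members.
    \item Start from the mavericks on at most $11$ vertices, and repeatedly add one vertex in every way that keeps the graph in $\CC$. In total, $4752$ graphs arise, and the largest have $19$ vertices.
\end{enumerate}
These values were obtained by computer in \cite[Theorems~5.2 and~6.1]{AJ}. We report them here and do not prove them.

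\section{Concluding remarks} \label{sec:remarks}

The proof shows why the list of families is so uniform. The number $q$ is both the least load of a basis of $\mathsf{E}_6$ and the limiting load that a long path can bear. A long path therefore leaves room only for the simple roots.

The bound $3408$ is wasteful because Case~1 treats the $63$ sets $R$ as if they did not interact. We know of no way to count the mavericks by hand, but their largest order may be within reach.

\begin{problem}
Prove without a computer that every maverick has at most $19$ vertices.
\end{problem}

\end{document}
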